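# Anomalous scaling of velocity and scalar fields in a free-slip surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of structure functions in a flat free-slip surface for two fields advected by a three-dimensional Kraichnan flow with small exponent $\xi$: an incompressible velocity field with pressure, and a dissolved scalar. Upper and lower bounds, uniform in the viscous cutoff, give exponents $\zeta_n=n-\gamma_n\xi+o(\xi)$ that differ from those in the bulk. For the velocity, $\gamma_2=\frac29(2+\sqrt{31/7})\approx0.912$ instead of $1$, so the ratio of surface and bulk structure functions is not constant. The flatness exponent is about $1.12\,\xi$ instead of $0.55\,\xi$. For the scalar, $\gamma_n=n(n+1)/5$ for all real $n\ge2$, and the intermittency correction is twice that of the bulk at leading order.

## I. Introduction

A flat free-slip surface blocks the normal motion of a turbulent fluid and leaves the tangential motion free. Eckhardt and Schumacher [1] asked how the statistics in such a surface are related to those in the volume below. By counting Fourier modes they argued that the second order velocity structure function keeps its bulk exponent, while its inertial range amplitude drops to $2/3$. Their simulations showed stronger intermittency in the surface than in the bulk, and the accompanying experiments were consistent with this [2].

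Later simulations and experiments found surface spectra and structure functions close to Kolmogorov scaling [3–5]. Rapid distortion theory [6,7] describes the initial response of given turbulence to a boundary, but it contains no cascade. Lebedev and Turitsyn [8] found anomalous moments of a scalar near a no-slip wall, in a layer where the flow is smooth. To our knowledge, inertial range exponents in a free-slip surface have not been derived from an equation of motion.

In the bulk, such derivations exist for fields advected by a Gaussian flow that is white in time [9]. The exponents are known in an expansion in the roughness $\xi$, both for a scalar [10,11] and for the linear pressure model [12,13]. The latter retains the pressure, incompressibility and energy conservation of the Navier–Stokes equation. Armstrong and Zahedi [14] recently proved the first order bulk exponents for a scalar in a frozen flow. The picture in which the gradient is multiplied by one random matrix per scale appears there and in [15], and we use it as well. It is also known that a boundary can double weak multifractal exponents, as happens in Anderson localization [16].

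Here we solve the surface problem for both advected fields at first order in $\xi$, with control of the error. Section II defines the models and states the result. Section III reduces the problem to an eigenvalue equation, by means of a maximum principle in depth and scale. The eigenvalues are found for the velocity in section IV and for the scalar in section V. Section VI summarizes the findings and their limits.

## II. Advected fields below a free-slip surface

### A. Carrier flow with mirror symmetry

As in [1], the surface $z=0$ is a symmetry plane of a flow in all of space. Let $\mathsf R$ be the reflection in this plane, acting on points and on vector fields. Lengths are measured in units of the outer scale, and $\eta<1$ is the inner scale.

Take a smooth radial function $\chi$ supported in the unit ball, and define eddies of size $\lambda$ at position $\mathbf a$,

$$
\mathbf V(\mathbf x)=\lambda^{-3/2}(\nabla\chi)\Big(\frac{\mathbf x-\mathbf a}{\lambda}\Big)\times\mathbf e_j,\qquad
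\mathbf v=\frac{\mathbf V+\mathsf R\mathbf V}{\sqrt2}.
$$

We write $\int_a=\sum_{j=1}^3\int d^3a$ and normalize $\chi$ by $\int_a\mathbf V\otimes\mathbf V=2I$. The carrier flow $\mathbf U$ is Gaussian with zero mean and covariance

$$
\mathbb E\,\mathbf U(\mathbf x,t)\otimes\mathbf U(\mathbf y,t')=\delta(t-t')\int d\mu\int_a\mathbf v(\mathbf x)\otimes\mathbf v(\mathbf y),
\qquad d\mu=\xi\lambda^{\xi-1}d\lambda,\quad \eta<\lambda<1. \tag{1}
$$

With $\mathbf V$ in place of $\mathbf v$, this is the bulk Kraichnan flow. Its inertial range spectrum is proportional to $k^{-3-\xi}P$, where $P=I-\hat{\mathbf k}\otimes\hat{\mathbf k}$. Equation (1) assigns the same spectrum to the cosine and sine modes used in [1].

The advected field $\phi$ obeys the Stratonovich equation

$$
\partial_t\phi+\Pi(\mathbf U\cdot\nabla\phi)=c\,\eta^\xi\Delta\phi . \tag{2}
$$

We treat two cases together.

* **Velocity.** Here $\phi=\mathbf u$, $\Pi$ is the projection on solenoidal fields, $c=3/5$, and initially $\mathbf u=(y,0,0)$.
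* **Scalar.** Here $\phi=\theta$, $\Pi=1$, $c=1$, and initially $\theta=x$.

The constant $c$ matches molecular and eddy diffusion at the scale $\eta$. The initial gradient $G$, with $|G|=1$, persists in the mean and drives the fluctuations. Mirror symmetry gives $u_z=\partial_zu_x=\partial_zu_y=0$, or $\partial_z\theta=0$, in the surface.

For $\eta>0$, Eq. (2) is a linear parabolic equation with smooth noise. Its pressure term is of order zero, with a kernel decaying like $|\mathbf x|^{-4}$. The standard theory [17] therefore applies in Sobolev spaces with weight $(1+|\mathbf x-\mathbf x_0|)^{-4}$. On finite time intervals, $\phi-G\mathbf x$ and its derivatives have moments bounded uniformly in $\mathbf x$, and their statistics are horizontally homogeneous.

### B. Scaling exponents in the surface

We use the long time average

$$
\langle\,\cdot\,\rangle=\tau^{-1}\int_0^\infty e^{-t/\tau}\,\mathbb E(\,\cdot\,)\,dt,\qquad\tau\ge\xi^{-3}.
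$$

The surface structure function $S_n(r)$ is $\langle|\phi(r\mathbf e)-\phi(0)|^n\rangle$, averaged over horizontal unit vectors $\mathbf e$.

**Result.** *Let $n\ge2$ be even for the velocity, or real for the scalar, and let $\epsilon>0$. There are $\xi_0>0$ and $C$, depending only on $n$, $\epsilon$ and $\chi$, such that for $0<\xi<\xi_0$, all $\eta<1$, all $\tau\ge\xi^{-3}$ and all $0<r\le1$,*

$$
C^{-1}\ell^{-(\gamma_n-\epsilon)\xi}\le\frac{S_n(r)}{r^n}\le C\,\ell^{-(\gamma_n+\epsilon)\xi},\qquad \ell=\max(r,\eta). \tag{3}
$$

*The same holds for longitudinal velocity increments. For the velocity, $\gamma_n$ is the largest eigenvalue of the finite matrix defined by Eqs. (21) and (22). In particular, the surface values are as in the following table.*

| | surface | bulk [10–13] |
|---|---|---|
| velocity, $\gamma_2$ | $\frac29\big(2+\sqrt{31/7}\big)$ | $1$ |
| velocity, $\gamma_4$ | between $2.93$ and $2.95$ | $\approx2.55$ |
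| scalar, $\gamma_n$ | $n(n+1)/5$ | $n(n+3)/10$ |

Since the bounds are uniform in $\tau$, they also hold for any steady state approached as $t\to\infty$. Below, $\lesssim$ denotes an inequality up to a constant depending only on $n$ and $\chi$. The symbol $o(1)$ refers to $\xi\to0$, uniformly in $\eta$, $\tau$ and the scale.

## III. Moments of the coarse-grained gradient

### A. Balance equation

Let $f=\nabla\phi$ and $f_\rho=e^{\rho^2\Delta}f$. We follow the observable $O=f_\rho(\mathbf x)$, labelled $k=1$, and the observable $O=\nabla f_\rho(\mathbf x)$, labelled $k=2$. For a $C^2$ function $F$ that is homogeneous of degree $n$, let $\Phi(z,\rho)$ be the mean of $F(O)$. The mean is taken either at fixed time or with $\langle\cdot\rangle$, and $\|\cdot\|$ is the corresponding $L^n$ norm.

Each component of $O$ is the pairing of $\phi$ with a $k$-th derivative of a Gaussian. Let $\psi$ be this derivative after projection with $\Pi$, and write $f(T)=\int f:T\,d^3y$. An eddy acts through the operator $B=-\Pi(\mathbf v\cdot\nabla)$. The values of $O$ for the fields $B\phi$ and $B^2\phi$ are

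$$
b=-f(\psi\otimes\mathbf v),\qquad d=-f\big(\Pi(\mathbf v\cdot\nabla\psi)\otimes\mathbf v\big).
$$

Itô's formula gives

$$
\partial_t\Phi=c\eta^\xi\,\mathbb E\,F'(O)\Delta O+\frac12\int d\mu\int_a\mathbb E\big[F'(O)d+F''(O)(b,b)\big]. \tag{4}
$$

Suppose that, for all $\mathbf y$ and all $\rho'\le\rho$,

$$
\|f_{\rho'}(\mathbf y)\|\le M\,(\rho/\rho')^{1/3}\big(1+|\mathbf y-\mathbf x|/\rho\big)^{1/3}. \tag{5}
$$

We show in the next subsection that Eq. (4) then takes the form

$$
\frac{2\rho^2}{D}\,\partial_t\Phi=\rho\,\partial_\rho\Phi+A\,\partial_z^2\Phi+\mathcal E . \tag{6}
$$

Here $D=c\min\{1,\max(\rho,\eta)\}^\xi$ is the eddy diffusivity at scale $\rho$. The other terms obey

$$
0\le A\lesssim\xi\rho|z|\,1_{\rho<1},\qquad
|\mathcal E|\lesssim\xi\,\Theta\,(M\rho^{1-k})^n,\qquad
\Theta=\min\{1,\rho^{-1/2},(\rho/\eta)^{1/2}\}. \tag{7}
$$

For the long time average, $\partial_t\Phi$ is replaced by $(\Phi-\Phi_0)/\tau$, where $\Phi_0$ is the initial value.

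### B. Small and large eddies

In this subsection we take $\rho$ as the unit of length and $\mathbf x$ as the origin, while $z$ remains the height above the surface. Then $\psi$ and its derivatives are $O((1+|\mathbf y|)^{-4})$. Put

$$
|T|_0=\int(1+|\mathbf y|)^{1/3}|T|\,d^3y,\qquad |T|_1=|T|_0+|\nabla T|_0 .
$$

We have $f=f_1-\int_0^1\Delta e^{s\Delta/2}f_{\sqrt{s/2}}\,ds$ and $|\Delta e^{s\Delta/2}T|_0\lesssim\min(|T|_0/s,\,|T|_1/\sqrt s)$. Integrating against (5) gives

$$
\|f(T)\|\lesssim M\,|T|_0^{2/3}|T|_1^{1/3}. \tag{8}
$$

*Small eddies, $\lambda\le1$.* By (8), $\|f(\psi\otimes\mathbf V)\|\lesssim M\lambda^{7/6}(1+|\mathbf a|)^{-11/3}$. The same bound holds for the image eddy with its own centre. Hence $\int_a\|b\|^2\lesssim M^2\lambda^{7/3}$.

The family of eddies is invariant under reflection, up to signs. Therefore $\int_ad=-f(T^{\rm dir}+T^{\rm im})$, with

$$
T^{\rm dir}=\int_a\Pi(\mathbf V\cdot\nabla\psi)\otimes\mathbf V,\qquad
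T^{\rm im}=\int_a\Pi(\mathsf R\mathbf V\cdot\nabla\psi)\otimes\mathbf V .
$$

The direct term is the convolution of $\nabla\psi$ with the product of the kernel of $\Pi$ and the covariance of $\mathbf V$. This product is supported within a distance $2\lambda$, and it consists of a delta function and a principal value kernel of size $|\mathbf y|^{-3}$. Freezing $\nabla\psi$ in the convolution thus leaves a remainder with $|\cdot|_1\lesssim\lambda$.

The frozen part is an average over the direction $\hat{\mathbf k}$, which we denote by an overbar. For the scalar it involves $3\overline P=2I$. For the velocity it involves

$$
3\,\overline{{\rm tr}(PfPh^T)}=\tfrac65\,f:h+\tfrac15\big({\rm tr}f\,{\rm tr}\,h+{\rm tr}(fh)\big),\qquad h=\nabla\psi .
$$

The last bracket integrates to zero because $\phi$ is solenoidal. In both cases the frozen part contributes $2c\,\Delta O$ to $\int_ad$.

The image term at $\mathbf y$ involves only points within $2\lambda$ of $\mathsf R\mathbf y$. The decay of the kernel of $\Pi$ gives

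$$
|T^{\rm im}|+\lambda|\nabla T^{\rm im}|\lesssim\Big(\frac{\lambda}{\lambda+|z(\mathbf y)|}\Big)^3(1+|\mathsf R\mathbf y|)^{-4}.
$$

Since $1+|\mathbf y|\le(1+|\mathsf R\mathbf y|)(1+2|z(\mathbf y)|)$, we find $|T^{\rm im}|_0\lesssim\lambda$ and $|T^{\rm im}|_1\lesssim1$. Altogether,

$$
\Big\|\int_ad-2c\,\Delta O\Big\|\lesssim M\lambda^{2/3}. \tag{9}
$$

*Large eddies, $\lambda>1$.* Write $\mathbf v=\mathbf v_0+\tilde{\mathbf v}$, with the constant $\mathbf v_0=\mathbf v(\mathbf x)$. In the $L^2$ norm associated with $\int_a$, the field $\mathbf v$ and its derivatives are bounded. In the same norm, $\tilde{\mathbf v}$ and its derivatives are $O(\lambda^{-1/2}(1+|\mathbf y|)^{1/2})$. Thus $\psi\otimes\tilde{\mathbf v}$ and its derivatives are $O(\lambda^{-1/2}(1+|\mathbf y|)^{-7/2})$.

The operator $\Pi\,{\rm div}$ preserves this bound. Its kernel within unit distance is controlled by two derivatives, and its remaining kernel is $O(|\mathbf y|^{-4})$. Now

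$$
\Pi(\mathbf v\cdot\nabla\psi)=\mathbf v_0\cdot\nabla\psi+\Pi\,{\rm div}(\psi\otimes\tilde{\mathbf v}),
$$

so (8) and the inequalities of Minkowski and Cauchy–Schwarz yield

$$
\int_a\|b+\mathbf v_0\cdot\nabla O\|^2\lesssim M^2\lambda^{-1},\qquad
\Big\|\int_a\big[d-(\mathbf v_0\cdot\nabla)^2O\big]\Big\|\lesssim M\lambda^{-1/2}. \tag{10}
$$

We insert these estimates into (4) and restore the units. The terms in $\Delta O=(2\rho)^{-1}\partial_\rho O$ add up to the eddy diffusivity $D$. The terms containing only $\mathbf v_0$ combine into $(\mathbf v_0\cdot\nabla)^2F(O)$. By horizontal homogeneity they give the second derivative in (6), with

$$
A=\frac{\rho^2}{D}\int_{\lambda>\rho}d\mu\int_a v_z(\mathbf x)^2 .
$$

Because $v_z$ vanishes in the surface, $\int_av_z^2\lesssim\min(1,z^2/\lambda^2)\le|z|/\lambda$. This is the bound on $A$.

All other terms make up $\mathcal E$. By Hölder's inequality,

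$$
|\mathcal E|\lesssim(M\rho^{1-k})^n\,D^{-1}\int\min\{(\lambda/\rho)^{2/3},(\rho/\lambda)^{1/2}\}\,d\mu ,
$$

which proves (7) for $\xi\le1/4$. Note that each term of $\mathcal E$ has the form $F'(O)f(T)$ or $F''(O)(f(T),f(T'))$, with deterministic $T$ and $T'$.

### C. Maximum principle in depth and scale

Take $F=|\cdot|^n$ and define

$$
m(z,\rho)=\|f_\rho(\mathbf x)\|,\qquad w(\zeta)=(1+\zeta^2)^{1/8}.
$$

We compare $\Phi$ with $W^n$, where $W=h(\rho)\,w(z/\rho_0)$ and $\rho\le\rho_0$. Suppose that $\Phi/W^n$ attains its maximum $Q^n$ at a point with $\rho<\rho_0$ where the left side of (6) is nonnegative. At this point the first $\rho$ derivative and the second $z$ derivative of $\Phi-Q^nW^n$ are nonpositive. Equations (6) and (7) then require

$$
-n\,\frac{\rho h'}{h}\le C\xi\,1_{\rho<1}+\frac{|\mathcal E|}{\Phi}. \tag{11}
$$

We apply this three times.

*A bound at all times.* Use fixed time means on $0\le t\le T$, with $k=1$ and $h=1+\rho^{-1/16}$. The maximum exists, since $m$ is bounded and $W$ diverges as $\rho\to0$ or $|z|\to\infty$. At the maximum, (5) holds with $M\lesssim QW$, so $|\mathcal E|/\Phi\lesssim\xi\Theta$.

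The left side of (11) is at least $\frac n{32}\min(1,\rho^{-1/16})$. For small $\xi$, the maximum must therefore lie at $t=0$ or at $\rho=\rho_0$. There $m\le1+C_T/\rho_0$, with $C_T$ independent of $\rho_0$. Letting $\rho_0\to\infty$ gives

$$
m(z,\rho)\le1+\rho^{-1/16} \tag{12}
$$

at all times. From now on we use the long time average, for which (12) also holds. The mean horizontal gradient is $G$, so Jensen's inequality gives $m(0,\rho)\ge1$.

*Growth towards small scales.* Let

$$
N(\rho)=\sup_z\frac{m(z,\rho)}{w(z/\rho)},\qquad h=(\rho_0/\rho)^{1/8}.
$$

By (12) the maximum again exists. If $Q>N(\rho_0)$, it lies at $\rho<\rho_0$, and there $\Phi\ge1=\Phi_0$. Then (11) reads $n/8\le C\xi$, which is false for small $\xi$. Hence

$$
m(z,\rho)\le N(\rho_0)\,(\rho_0/\rho)^{1/8}\,w(z/\rho_0),\qquad\rho\le\rho_0. \tag{13}
$$

*Second derivatives.* Set $\Lambda=\xi^{-1/(2n)}$. Take $k=2$, for which $\Phi_0=0$, and use the same $W$ on $\rho_0/\Lambda\le\rho\le\rho_0$.

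At $\rho=\rho_0$, Eq. (13) and the identity $\nabla f_\rho=\nabla e^{\rho^2\Delta/2}f_{\rho/\sqrt2}$ give $\|\nabla f_\rho\|\le C_0N(\rho_0)W/\rho_0$. Suppose that $Q>C_0N(\rho_0)/\rho_0$. Then (7) and (13) give $|\mathcal E|/\Phi\lesssim\xi\Lambda^n=\xi^{1/2}$ at the maximum, which contradicts (11). Therefore

$$
\|\nabla f_\rho\|\lesssim\frac{N(\rho_0)}{\rho_0}\,(\rho_0/\rho)^{1/8}\,w(z/\rho_0),\qquad \rho_0/\Lambda\le\rho\le\rho_0. \tag{14}
$$

### D. The layer below the surface

The errors are so far measured by $N$, which involves all depths. We now show that the value in the surface controls them.

In the surface $A=0$, so (6) is an ordinary differential equation in $\rho$. For $\rho_0/\Lambda\le\rho\le\rho_0\le\Lambda$, Eqs. (7) and (13) give $|\rho\,\partial_\rho\Phi|\lesssim\xi\Lambda^{n/8}N(\rho_0)^n$. The term with $1/\tau$ is included in this bound, because $\rho^2/(D\tau)\lesssim\Lambda^2\xi^3$. Integration yields

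$$
m(0,\rho)=m(0,\rho_0)+o(1)\,N(\rho_0). \tag{15}
$$

Next put $\rho_0=\Lambda\rho$ and split the depths at $|z|=\rho_0\Lambda^{-1/4}$. For smaller $|z|$, Eq. (14) gives

$$
m(z,\rho)\le m(0,\rho)+C\Lambda^{-1/8}N(\rho_0).
$$

For larger $|z|$ we have $w(z/\rho_0)/w(z/\rho)\lesssim\Lambda^{-3/16}$, and we use (13). The two ranges together give

$$
N(\rho)\le m(0,\rho)+C\Lambda^{-1/16}N(\Lambda\rho).
$$

For $1\le\rho\le\Lambda$, Eq. (12) shows that $N(\rho)\le2m(0,\rho)$. If this inequality holds at $\Lambda\rho$, then (15) gives $N(\Lambda\rho)\le3m(0,\rho)$, and so it holds at $\rho$. By induction,

$$
N(\rho)\le2m(0,\rho)\qquad\text{for all }0<\rho\le\Lambda. \tag{16}
$$

Now fix $\rho\le1$ and $\mathbf x=0$ in the surface, and write $g=f_\rho(0)$ and $m=\|g\|$. We claim that

$$
f-g\ \text{ satisfies (5) with }\ M=o(1)\,m. \tag{17}
$$

Apply (14) with $\rho_0=\Lambda^{1/2}\rho$, where $N(\rho_0)\le3m$ by (15) and (16). In the region $2\Lambda^{-1/2}\rho\le\rho'\le\rho$, $|\mathbf y|\le\Lambda^{1/4}\rho$, it gives $\|\nabla f_{\rho'}\|\lesssim\Lambda^{-3/8}m/\rho$. Integration along a segment bounds $\|f_{\rho'}(\mathbf y)-f_{\rho'}(0)\|$ by $C\Lambda^{-1/8}m$.

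Also, $g-f_{\rho'}(0)=\int_{\rho'^2}^{\rho^2}\Delta f_{\sqrt s}(0)\,ds$. By (14) and Gaussian smoothing, the integrand has norm $\lesssim s^{-1/2}\Lambda^{-3/8}m/\rho$. This proves (17) in the region.

Outside the region, (13) with $\rho_0=\rho$ and (16) give

$$
\|f_{\rho'}(\mathbf y)-g\|\lesssim m\,(\rho/\rho')^{1/8}(1+|\mathbf y|/\rho)^{1/4}.
$$

Both exponents are below $1/3$, so there this bound is $o(1)\,m$ times the weight in (5). The claim follows.

### E. Reduction to an eigenvalue problem

In the surface, $g$ is determined by the horizontal derivatives of $\theta$, or of $(u_x,u_y)$. Let $F$ be a function of these derivatives. By (17) and the form of $\mathcal E$, we may replace $f$ by the constant $g$ in every pairing $f(T)$. This changes $\mathcal E$ by $o(1)\,\xi\Theta m^n$.

For a constant gradient, $\nabla O=\Delta O=0$, and so $\mathcal E$ is $2\rho^2/D$ times the integral term of (4). In that term,

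$$
\int_ad=-\int\nabla\psi:\Big(\int_a\Pi(g\mathbf v)\otimes\mathbf v\Big)d^3y=0,
$$

since the bracket depends only on $z$ and $\psi$ is a horizontal derivative. Only the term in $b$ remains.

An eddy and its image contribute equally to the horizontal components of $b$ in the surface. Hence $b$ is $\sqrt2$ times its value for $\mathbf V$ alone. The eddies of size $\lambda$ have the spectrum $3\varrho(\lambda k)P\,dk/k$, averaged over directions. Here $\varrho$ decays rapidly, $\varrho(k)=O(k^5)$ at small $k$, and $\int\varrho\,dk/k=1$. For $\eta\le\rho\le1$ we obtain

$$
\int d\mu\int_ab\otimes b
=6\,\overline{\hat b\otimes\hat b}\int d\mu\int_0^\infty\varrho(\lambda k)\,k\,e^{-2\rho^2k^2}dk
=\tfrac32\,\xi\rho^{\xi-2}\,\overline{\hat b\otimes\hat b}\,\big[1+O(\xi+\rho+\eta/\rho)\big].
$$

The overbar now also averages over a standard Gaussian vector $\boldsymbol\sigma$. With the index $\parallel$ for the horizontal part,

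$$
\hat b=(PgP\boldsymbol\sigma)_\parallel\otimes\hat{\mathbf k}_\parallel\quad\text{(velocity)},\qquad
\hat b=(g\cdot P\boldsymbol\sigma)\,\hat{\mathbf k}_\parallel\quad\text{(scalar)}.
$$

Define

$$
\mathcal LF(g)=\frac3{2c}\,\overline{F''(g)(\hat b,\hat b)}. \tag{18}
$$

Suppose that $\mathcal LF=\gamma_nF$ for some $F$ bounded above and below by positive multiples of $|g|^n$. Then (6) becomes

$$
\rho\,\partial_\rho\ln\Phi(0,\rho)=-\xi\,\big[\gamma_n+o(1)+O(\rho+\eta/\rho)\big],\qquad\eta\le\rho\le1. \tag{19}
$$

For $\rho<\eta$, Eqs. (7), (13) and (16) bound the left side by $C\xi(\rho/\eta)^{1/2}$. At $\rho=1$ we have $1\le m\le2$. Integration of (19) thus gives the bounds (3) for $m(0,r)^n$.

It remains to pass to increments. Take $\rho=r$ and $\tilde\phi=\phi-g\mathbf y$. The difference between $\tilde\phi$ and $e^{r^2\Delta}\tilde\phi$ is $-\int_0^{r^2}\Delta e^{s\Delta}\tilde\phi\,ds$. By (17), its norm at $0$ and at $r\mathbf e$ is at most

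$$
o(1)\,m\int_0^{r^2}s^{-1/2}(r^2/s)^{1/6}ds=o(1)\,rm .
$$

Again by (17), the increment of $e^{r^2\Delta}\tilde\phi$ between these points has norm $o(1)\,rm$. Therefore

$$
\|\phi(r\mathbf e)-\phi(0)-r\,g\mathbf e\|=o(1)\,rm. \tag{20}
$$

The average of $|g\mathbf e|^n$ over horizontal $\mathbf e$ is comparable to $|g|^n$, and (3) follows.

Longitudinal increments see only the symmetric part of the horizontal velocity gradient. Korn's inequality in the plane, applied on large discs and combined with homogeneity, bounds $m$ by a constant times the sum of the norm of that part and $|G|$. By Jensen's inequality that norm is itself at least $|G|/\sqrt2$. So (3) holds for these increments too.

The proof of (3) is complete once the eigenfunctions are found.

## IV. Structure functions of the velocity field

### A. Divergence, vorticity and strain

Write $\hat{\mathbf k}=\sin\vartheta\,\mathbf e_1+\cos\vartheta\,\mathbf e_z$, where $\mathbf e_1,\mathbf e_2$ is a horizontal frame. In this frame, the divergence, vorticity and strain of the surface flow are

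$$
\beta=g_{11}+g_{22},\qquad\omega=g_{21}-g_{12},\qquad p=g_{11}-g_{22},\qquad q=g_{21}+g_{12}.
$$

Incompressibility gives $g_{zz}=-\beta$. In the basis $\cos\vartheta\,\mathbf e_1-\sin\vartheta\,\mathbf e_z,\ \mathbf e_2$ of the plane normal to $\hat{\mathbf k}$, the vector $PgP\boldsymbol\sigma$ has the components

$$
\begin{pmatrix}Z_1\\Z_2\end{pmatrix}
=\frac12\begin{pmatrix}(\beta+p)\cos^2\vartheta-2\beta\sin^2\vartheta&(q-\omega)\cos\vartheta\\(q+\omega)\cos\vartheta&\beta-p\end{pmatrix}
\begin{pmatrix}\sigma_1\\\sigma_2\end{pmatrix}.
$$

The increment $\hat b$ changes both $\beta$ and $p$ by $X=Z_1\sin\vartheta\cos\vartheta$. It changes both $\omega$ and $q$ by $Y=Z_2\sin\vartheta$. Averaging over $\boldsymbol\sigma$ and $\vartheta$, with mean $1/(2j+1)$ for $\cos^{2j}\vartheta$, we find

$$
X^2\to\frac{21\beta^2-6\beta p+5p^2+9(q-\omega)^2}{630},\qquad
Y^2\to\frac{(q+\omega)^2}{30}+\frac{(\beta-p)^2}{6},
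$$

$$
XY\to\frac{5p\omega-2pq-6\beta\omega+\beta q}{105}.
$$

The invariants $I_1=\beta^2$, $I_2=\omega^2$ and $I_3=p^2+q^2$ do not depend on the frame. The azimuthal average removes odd powers of $p$ and $q$. It replaces $p^2$ and $q^2$ by $I_3/2$, $p^4$ and $q^4$ by $3I_3^2/8$, and $p^2q^2$ by $I_3^2/8$. With $c=3/5$, Eq. (18) gives

$$
\mathcal LI_1=\tfrac16I_1+\tfrac1{14}I_2+\tfrac1{18}I_3,\qquad
\mathcal LI_2=\tfrac56I_1+\tfrac16I_2+\tfrac12I_3,\qquad
\mathcal LI_3=\mathcal LI_1+\mathcal LI_2. \tag{21}
$$

For a general function of the invariants,

$$
\mathcal LF=\sum_i(\mathcal LI_i)\,\partial_iF+\tfrac12\sum_{i,j}\Gamma_{ij}\,\partial_i\partial_jF,\qquad\Gamma_{ij}=5\,\overline{\delta I_i\,\delta I_j},
$$

where $\delta I_1=2\beta X$, $\delta I_2=2\omega Y$ and $\delta I_3=2(pX+qY)$. The same averages yield

$$
\begin{aligned}
&\Gamma_{11}=4I_1\,\mathcal LI_1,\qquad\Gamma_{22}=4I_2\,\mathcal LI_2,\qquad\Gamma_{33}=I_3\big(2I_1+\tfrac{10}{21}I_2+\tfrac23I_3\big),\\
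&\Gamma_{12}=-\tfrac87I_1I_2,\qquad\Gamma_{13}=0,\qquad\Gamma_{23}=\tfrac87I_2I_3 .
\end{aligned} \tag{22}
$$

Thus $\mathcal L$ acts as a finite matrix on the monomials of degree $n/2$ in $I_1,I_2,I_3$. The only negative coefficient, $\Gamma_{12}$, contributes to the diagonal alone. By (21), each factor $I_i$ is converted into every other with a positive coefficient, so the matrix is irreducible.

By the Perron–Frobenius theorem, the largest eigenvalue $\gamma_n$ has an eigenpolynomial with strictly positive coefficients. This polynomial is comparable to $|g|^n$, as required in section III E.

### B. Second order and the amplitude ratio

For $n=2$, the combination $I_1+I_2-I_3$ is annihilated by $\mathcal L$. The other two eigenvalues are those of

$$
\begin{pmatrix}2/9&8/63\\4/3&2/3\end{pmatrix},\qquad\text{so that}\qquad\gamma_2=\tfrac29\Big(2+\sqrt{31/7}\Big)\approx0.912 .
$$

Without the surface there is no factor $\sqrt2$, and all components of $\hat b$ are retained. The corresponding operator maps $|g|^2$ to $|g|^2+\frac16{\rm tr}\,g^2$ and annihilates ${\rm tr}\,g^2$. This gives $\gamma_2=1$, in agreement with the exact bulk exponent $2-\xi$ [12,13].

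The bulk value is fixed by the constant energy flux through the scales. The surface exchanges energy with the layers below it, and no such constraint applies there. Up to constant factors,

$$
\frac{S_2^{\rm surface}(r)}{S_2^{\rm bulk}(r)}\sim\max(r,\eta)^{(1-\gamma_2+o(1))\xi},\qquad1-\gamma_2\approx0.088 .
$$

The ratio therefore has no nonzero limit at small scales. Mirror symmetry, incompressibility and an energy cascade imply neither equal exponents nor the ratio $2/3$ proposed in [1]. The drift is slow, however, and over a short range of scales it would resemble a reduced amplitude.

### C. Intermittency

For $n=4$, order the monomials as $I_1^2,\ I_2^2,\ I_3^2,\ I_1I_2,\ I_1I_3,\ I_2I_3$. Their images under $\mathcal L$ are the rows of

$$
\frac1{126}\begin{pmatrix}
126&0&0&54&42&0\\
0&126&0&630&0&378\\
0&0&224&0&504&120\\
105&9&0&-102&63&7\\
126&0&7&30&91&9\\
0&30&63&126&105&235
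\end{pmatrix}.
$$

Applied to the positive vector $(277,\,17100,\,10900,\,640,\,790,\,10000)^T$, this matrix multiplies every entry by a factor between $2.93$ and $2.95$. The Collatz–Wielandt bounds place $\gamma_4$ in the same interval.

The flatness $S_4/S_2^2$ thus grows like $r^{-(\gamma_4-2\gamma_2+o(1))\xi}$, with

$$
1.10<\gamma_4-2\gamma_2<1.13 .
$$

The bulk coefficient is about $0.55$ [12]. The velocity in the surface is more intermittent than in the bulk, and the difference lies in the exponent.

## V. Passive scalar in the free-slip surface

### A. Exponents of all orders

For the scalar, $g$ is a horizontal vector, and for horizontal indices

$$
\overline{\hat b_i\hat b_j}=\frac{4|g|^2\delta_{ij}-2g_ig_j}{15}.
$$

Take $F=|g|^n$. In two dimensions, $|g|^2\,{\rm tr}F''=n^2F$ and $F''(g,g)=n(n-1)F$. Equation (18) with $c=1$ gives

$$
\gamma_n=\frac32\cdot\frac{4n^2-2n(n-1)}{15}=\frac{n(n+1)}5 .
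$$

As a check, remove the factor $2$ due to the images and take the trace in three dimensions. This reproduces the bulk value $n(n+3)/10$ [10,11].

The surface value $\gamma_2=6/5$ exceeds the bulk value $1$. In contrast to the velocity, the scalar is rougher in the surface than in the bulk. By (3) with $r<\eta$, its mean square gradient there is larger by a factor $\eta^{-(1/5+o(1))\xi}$.

The intermittency was measured in [1] by the deviations $\zeta_n/\zeta_3-n/3$. For the scalar these are

$$
-\frac{n(n-3)}{15}\,\xi+o(\xi)\quad\text{in the surface},\qquad-\frac{n(n-3)}{30}\,\xi+o(\xi)\quad\text{in the bulk}.
$$

They are doubled at every order $n\ge2$. The values $\zeta_2/\zeta_3=0.71$ and $0.69$ reported in [1] also deviate from $2/3$ in a ratio of about two. Those data concern Navier–Stokes velocities, so the agreement is only suggestive.

### B. Effect of the compressibility

In the surface, the carrier flow (1) has the compressibility factor $\mathcal C=1/6$ of a plane cut through isotropic turbulence. The value observed in [1,2] is close to $1/2$.

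Any value in $[1/6,1)$ is obtained by adding independent up- and down-welling eddies $\lambda^{-1}\mathbf s((\mathbf x-\mathbf a)/\lambda)$ of suitable fixed strength. They have the same weight $d\mu$, and their centres are distributed uniformly over the surface. The field $\mathbf s$ is smooth, solenoidal, supported in the unit ball, mirror symmetric and axisymmetric without swirl. It does not vanish identically in the surface.

The estimates of section III B persist, with constants that now depend on $\mathbf s$. The large eddies obey the same bounds as before. For the small ones, $\int_a\|b\|^2\lesssim M^2\lambda^{10/3}$. Their contribution to $d$ comes from the layer $|z|\le\lambda$ and obeys the bound for $T^{\rm im}$.

The horizontal part of $\mathbf s$ is a horizontal gradient. It therefore adds to $\overline{\hat b\otimes\hat b}$ a nonnegative multiple of the azimuthal mean of $(g\cdot\mathbf e)^2\,\mathbf e\otimes\mathbf e$, which is $(|g|^2I+2g\otimes g)/8$. Equation (3) then holds with

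$$
\gamma_n=\frac{n(n+1)}5+\alpha\,n(3n-2),\qquad\alpha\ge0,
$$

where $\alpha$ is independent of $n$. In this family, which includes $\mathcal C=1/2$, the intermittency correction is at least twice the bulk one.

## VI. Summary

For two fields with a direct cascade, we have shown that a free-slip surface has its own scaling exponents, and we have determined them to first order in $\xi$. They differ from the bulk exponents already at second order, where the bulk is protected by a conservation law. The stronger intermittency seen numerically in [1] follows in these models from the equations of motion. Its origin is that an eddy and its mirror image strain the surface coherently, which doubles the variance of the stretching per scale.

The results concern linear models with a white-in-time carrier and small $\xi$. They do not establish the exponents of Navier–Stokes turbulence, or those at the Kolmogorov value $\xi=4/3$. The scalar is dissolved in the fluid and observed in the surface, so it differs from the density of floating particles considered in [1].

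Two consequences can be tested at higher Reynolds numbers. The ratio of surface and bulk structure functions should drift with the scale, and the flatness should grow with a larger exponent in the surface than below it.
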